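\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Gal}{Gal}

\title{\bf\normalsize A VOLUME FORMULA FOR TURAEV-VIRO-OCNEANU INVARIANTS\\
OF 3-MANIFOLDS FROM SUBFACTORS OF INDEX 6}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\centerline{ABSTRACT}
\begin{quote}\footnotesize
We construct one sequence of irreducible finite depth subfactors of index $6$ whose Turaev-Viro-Ocneanu invariants give the simplicial volume of every closed oriented $3$-manifold $M$. The $k$-th invariant of $M$ is a Laurent polynomial with positive coefficients in a root of unity, and its degree divided by $k$ converges to $\|M\|$. Volume formulas for all hyperbolic $3$-manifolds of finite volume and for all links follow. We also show that no sequence of finite depth subfactors gives the simplicial volume as an exponential rate of growth or decay.
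\end{quote}

\section{Introduction}

Ocneanu \cite{Oc} extended the state sum of Turaev and Viro \cite{TV} to arbitrary subfactors of finite index and finite depth. Sato and Wakui \cite{SW} identified the resulting action of $SL(2,\Z)$ with the one found by Izumi in sector theory. They used this to evaluate the invariants of lens spaces and Brieskorn manifolds for several subfactors, and found for example that the Haagerup subfactor separates the Poincar\'e sphere from $S^3$. Behind such computations is the question of how much of the topology and geometry of a $3$-manifold a series of subfactors can see (compare \cite[\S 9.4]{Oh}).

The main prediction about geometry is the volume conjecture. In the form due to Chen and Yang \cite{CY}, it says that the hyperbolic volume is the exponential growth rate of the Turaev-Viro invariants at certain non-unitary roots of unity. Detcherry and Kalfagianni \cite{DK} proposed an extension to the simplicial volume $\|M\|$. The conjecture has been established for special families, recently for long fillings of fundamental shadow links \cite{Sh} and for twist knots \cite{Fa}. We know of no earlier sequence of fusion categories whose invariants have been shown to give $\|M\|$ by a limit formula for all $M$.

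Here we construct such a sequence, from subfactors of index $6$. For subfactors the volume cannot appear in the absolute value of the invariant (Proposition \ref{nogo}). It appears in the degree. Let $\ell$ be an odd prime and $\zeta_\ell=e^{2\pi\sqrt{-1}/\ell}$. For $x\in\Q(\zeta_\ell)$ we set
$$\deg_\ell x=\min\Bigl\{m\ge 0\ \Big|\ x\in\sum_{|e|\le m}\Q\,\zeta_\ell^{\,e}\Bigr\}.$$
If $2m+1<\ell$, the powers $\zeta_\ell^{\,e}$ with $|e|\le m$ are linearly independent over $\Q$. In this range $x$ determines its Laurent polynomial, and $\deg_\ell x$ is the largest $|e|$ occurring in it.

\begin{thm}\label{main}
There are irreducible hyperfinite II$_1$ subfactors $N_k\subset P_k$ of index $6$ and finite depth, and primes $\ell_k>k^2$ $(k=1,2,\dots)$, whose Turaev-Viro-Ocneanu invariants $Z_k$ take values in $\Q(\zeta_{\ell_k})$ and satisfy
$$\lim_{k\to\infty}\frac{\deg_{\ell_k}Z_k(M)}{k}=\|M\|$$
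for every closed oriented $3$-manifold $M$. More precisely, for each $M$ and all large $k$,
$$Z_k(M)=\sum_{e\in E_k(M)}c_e\,\zeta_{\ell_k}^{\,e},\qquad c_e\in\Q_{>0},$$
where $E_k(M)\subset\Z$ is finite and $\frac1kE_k(M)$ converges to the interval $[-\|M\|,\|M\|]$ in the Hausdorff metric.
\end{thm}

The sequence does not depend on $M$, and $M$ may have any prime and torus decomposition. The same sequence gives the simplicial volume of every link, and separates $S^3$ from all other closed $3$-manifolds (Corollaries \ref{corvol} and \ref{corsphere}). The theorem does not prove the Chen-Yang conjecture. Our subfactors are of group type with a $3$-cocycle, and the primes defining them are supplied by the Chebotarev theorem, not by a closed formula.

The idea is that the volume class of $PSL_2(\C)$, multiplied by a large number and rounded to an integer, can be imitated on finitely many given manifolds by a cocycle of $PSL_2(\F_p)$. Several earlier works are close to this idea. Calegari, Garoufalidis and Zagier \cite{CGZ} study \'etale Chern classes on $K_3$ of number fields by reduction to finite fields. Karuo \cite{Ka} computed Dijkgraaf-Witten invariants in Bloch groups of finite fields. Liu \cite{Li} related finite quotients to hyperbolic volume, assuming a conjecture on $p$-adic regulators. For non-hyperbolic manifolds $PSL_2$ is not enough, because all representations may have volume zero although $\|M\|>0$ \cite{DeW}. We therefore follow Derbez, Liu, Sun and Wang \cite{DLW,DLSW} in passing to finite covers, which we encode by wreath products.

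Section 2 sets up the subfactors. Section 3 treats volumes of representations into wreath products, and Section 4 converts these volumes into values of cocycles of finite groups. In Section 5 we prove Theorem \ref{main} and draw its consequences.

Closed manifolds are assumed connected and oriented. We write $v_3$ for the volume of the regular ideal tetrahedron. By geometrization and the work of Gromov, Thurston and Soma \cite{Gr,Th,So}, $v_3\|M\|$ is the sum of the volumes of the hyperbolic pieces of $M$. In particular $\|M\|$ is additive under connected sum and multiplicative under finite covers. Background on subfactors and their TQFT's can be found in \cite{EK,KSW}.

\section{Turaev-Viro-Ocneanu Invariants from Subfactors of Index 6}

The TQFT $Z$ of a finite depth subfactor is unitary. If $\lambda$ is the global index, then $Z(\#^gS^2\times S^1)=\lambda^{g-1}$ for $g\ge0$. For a compact oriented $X$ with double $DX$, the vector $Z(X)$ has squared norm $Z(DX)$. These facts rule out the usual form of a volume formula.

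\begin{prop}\label{nogo}
Let $Z_k$ be the invariants of any sequence of finite depth subfactors, and let $s_k>0$ and $c\in\R$. If $s_k^{-1}\log|Z_k(M)|\to c\|M\|$ for all closed $M$, then $c=0$.
\end{prop}

\begin{proof}
Taking $M=S^3$ gives $\log\lambda_k=o(s_k)$. If $M$ has a Heegaard splitting of genus $g$, the Cauchy-Schwarz inequality gives $|Z_k(M)|\le\lambda_k^{g-1}$. Hence $c\le0$. Now split $S^3$ into a solid torus and the exterior $X$ of the figure-eight knot. The same inequality gives $\lambda_k^{-2}\le Z_k(DX)$. Since $\|DX\|>0$, we get $c\ge0$.
\end{proof}

We use the subfactors of Bisch and Haagerup \cite{BH}. Their invariants are those of Dijkgraaf and Witten \cite{DiW}.

\begin{lem}\label{subfactor}
Let $G$ be a finite group generated by subgroups $H$ and $K$ of orders $2$ and $3$. Let $\ell\ge5$ be a prime and $w:H_3(G;\Z)\to\Z/\ell\Z$ a homomorphism. Then there is an irreducible hyperfinite II$_1$ subfactor of index $6$ and finite depth whose invariant is
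\begin{equation}\label{dw}
Z(M)=\frac1{|G|}\sum_{\rho\in\Hom(\pi_1M,G)}\zeta_\ell^{\,w(\rho_*[M])}.
\end{equation}
\end{lem}

\begin{proof}
Put $\omega=\zeta_\ell^{\,w}\in\Hom(H_3(G;\Z),U(1))=H^3(G;U(1))$. Let $R$ be the hyperfinite II$_1$ factor. Every such class is the obstruction of an injective homomorphism $G\to\mathrm{Out}(R)$ \cite{Jo}. Thus there are invertible $R$-$R$ bimodules $R_g$ $(g\in G)$ forming the category $\mathrm{Vec}_G^\omega$, whose state sum is (\ref{dw}).

Since $\ell$ is prime to $6$, the obstruction vanishes on $H$ and on $K$, so both lift to outer actions. The inclusion $N=R^H\subset R\rtimes K=P$ has index $6$. By Frobenius reciprocity $\dim(N'\cap P)=|H\cap K|=1$.

We have $R\otimes_NR\cong\bigoplus_{h\in H}R_h$. Hence the $n$-th tensor power of ${}_NP_N$ is a sum of the restrictions to $N$ of the $R_g$ with $g\in K(HK)^{n-1}$. Every $g\in G$ occurs for large $n$. So the subfactor has finite depth, and its category of $N$-$N$ bimodules is Morita equivalent to $\mathrm{Vec}_G^\omega$ through ${}_NR_R$. Morita equivalent categories have the same quantum double, and therefore the same invariants \cite{KSW}.
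\end{proof}

We write $S\wr A_d=S^d\rtimes A_d$, where $A_d$ is the alternating group.

\begin{lem}\label{generation}
Let $p\ge5$ be a prime, and let $d\ge19$ satisfy $d\equiv7\pmod{12}$. Then $PSL_2(\F_p)\wr A_d$ is generated by an element of order $2$ and an element of order $3$.
\end{lem}

\begin{proof}
The simple group $S=PSL_2(\F_p)$ is a quotient of $PSL_2(\Z)$, so it has generators $x,y$ of orders $2,3$. By Miller's theorem \cite{Mi}, valid for $d\ge9$, the group $A_d$ has generators $\alpha,\gamma$ of orders $2,3$. The even involution $\alpha$ moves a multiple of $4$ points, so it fixes two distinct points $i,i'$. Since $3\nmid d$, the element $\gamma$ fixes a point $j$. Let $x_i\in S^d$ be $x$ placed in the $i$-th coordinate, and define $y_j$ likewise. Then $a=x_i\alpha$ and $b=y_j\gamma$ have orders $2$ and $3$, and $\Gamma=\langle a,b\rangle$ maps onto $A_d$.

Let $\Gamma_1$ be the stabilizer of the point $1$. Taking the first coordinate gives a homomorphism $\Gamma_1\to S$. We claim that it is onto. In the Schreier graph of $a,b$ on $\{1,\dots,d\}$, every edge carries the label $1\in S$, except for a loop at $i$ labelled $x$ and a loop at $j$ labelled $y$. The graph is connected, so there are closed paths at $1$ with labels $x$ and $y$. This proves the claim.

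Put $B=\Gamma\cap S^d$. Its first projection is normal in $S$. If this projection were trivial, $S$ would be a quotient of the simple group $\Gamma_1/B\cong A_{d-1}$. That is impossible, since the Sylow $3$-subgroups of $S$ are cyclic. So $B$ projects onto every factor.

A subgroup of $S^d$ with this property is a product of full diagonal subgroups over the blocks of a partition of $\{1,\dots,d\}$ (Scott's lemma). The partition is $A_d$-invariant. Hence either $B=S^d$, or every projection $B\to S$ is an isomorphism. In the second case, the coordinate $i'$ shows that $a$ centralizes $B$, and then the coordinate $i$ shows that $x$ is central in $S$. This is false, so $B=S^d$.
\end{proof}

\section{Volumes of Representations into Wreath Products}

A representation $\rho:\pi_1M\to PSL_2(\C)$ defines a flat $\Hy^3$-bundle over the closed manifold $M$. Its volume $\vol(M,\rho)$ is the integral of the hyperbolic volume form pulled back by any piecewise smooth section. Complex conjugation of $\rho$ changes the sign of the volume. Straightening of simplices gives
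\begin{equation}\label{gromov}
|\vol(M,\rho)|\le v_3\|M\|.
\end{equation}

If an irreducible $M$ has a hyperbolic piece, some finite cover has a representation of positive volume \cite[Theorem 1.6]{DLW}. We need this with the sharp constant. The pieces will be deformed until their boundary holonomies agree up to roots of unity.

\begin{lem}\label{cover}
Let $M$ be a closed prime $3$-manifold and $\varepsilon>0$. Then there are a connected regular cover $M'\to M$ of some finite degree $n$ and a representation $\rho':\pi_1M'\to PSL_2(\C)$ such that
$$\vol(M',\rho')>n\,(v_3\|M\|-2\varepsilon).$$
\end{lem}

\begin{proof}
This is clear if $\|M\|=0$ or $M$ is hyperbolic. Otherwise $M$ is Haken and has cusped hyperbolic pieces. Let $J\subset M$ be the disjoint union of these pieces, truncated along horospherical tori so deep that
\begin{equation}\label{trunc}
\Vol(J)>v_3\|M\|-\varepsilon,\qquad \mathrm{Area}(\partial J)<\varepsilon .
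\end{equation}
Let $W$ be the closure of $M\setminus J$. Write $\partial J=\partial W=T_1\cup\dots\cup T_r$, and choose bases $m_i,l_i$ of $\pi_1T_i$ which are positive for the boundary orientation of $J$. The space $\mathcal H=H^1(\partial J;\C)$ has the symplectic form
$$\langle x,y\rangle=\sum_i\bigl(x(m_i)y(l_i)-x(l_i)y(m_i)\bigr).$$
By Poincar\'e duality, the image $\mathcal L$ of $H^1(W;\C)$ in $\mathcal H$ is a Lagrangian subspace defined over $\Q$.

\smallskip
{\it Step 1. Choice of a deformation.}
We recall Thurston's deformation theory \cite{Th,NZ}. The holonomies of the components of $J$ lie in a holomorphic family $\rho_u$, for $u$ near $0$ in $\C^r$. There are holomorphic functions $\tau_i(u)$, and the cusp shapes $\tau_i(0)$ have nonzero imaginary parts of the same sign. Define $h_u\in\mathcal H$ by
$$h_u(m_i)=u_i,\qquad h_u(l_i)=u_i\tau_i(u).$$
If $u_i\ne0$, then $\rho_u|\pi_1T_i$ is conjugate to $\gamma\mapsto(z\mapsto e^{h_u(\gamma)}z)$.

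Consider the map $u\mapsto h_u\bmod\mathcal L$ between spaces of dimension $r$. Suppose that its derivative at $0$ kills a vector $u$. Then the class $x$ with $x(m_i)=u_i$ and $x(l_i)=u_i\tau_i(0)$ lies in $\mathcal L$, and so does $\bar x$. Hence
$$0=\langle x,\bar x\rangle=\sum_i|u_i|^2\bigl(\overline{\tau_i(0)}-\tau_i(0)\bigr),$$
which forces $u=0$. So the map is biholomorphic near $0$.

The image of $2\pi\sqrt{-1}\,H^1(\partial J;\Q)$ is dense in a real form of $\mathcal H/\mathcal L$. A nonzero holomorphic germ, such as $u_1\cdots u_r$, cannot vanish on a neighbourhood of $0$ in a real form. Thus there are arbitrarily small $u$, with all $u_i\ne0$, for which
\begin{equation}\label{match}
h_u=\chi|_{\partial W}+\frac{2\pi\sqrt{-1}}{m}\,x
\end{equation}
for some $\chi\in H^1(W;\C)$, some $x\in H^1(\partial J;\Z)$ and some integer $m\ge1$.

\smallskip
{\it Step 2. A section over $J$.}
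The flat bundle of $\rho_u$ has a section $\sigma$ which tends to the developing section in the $C^1$ topology as $u\to0$. Fix $u$ as in Step 1, so small that the inequalities (\ref{trunc}) hold for the volume and the boundary area of $\sigma$.

Each group $\rho_u(\pi_1T_i)$ preserves an axis. Attach a collar to $J$, taken from $W$, and extend $\sigma$ over it by a homotopy to its nearest point projection on the axis. Let $(s,\theta,t)$ be cylindrical coordinates about the axis, where $s$ is the distance from it. The volume form is $d\eta$, where
$$\eta=\tfrac12\sinh^2\!s\ d\theta\wedge dt .$$
The form $\eta$ is smooth and $\rho_u(\pi_1T_i)$-invariant. It vanishes along the axis and has norm $\frac12\tanh s\le\frac12$. By Stokes' theorem the collar contributes at most $\varepsilon/2$ in absolute value. We now include the collar in $J$. Then $\sigma$ has volume greater than $v_3\|M\|-2\varepsilon$ and sends $\partial J$ into the axes.

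\smallskip
{\it Step 3. Gluing in a cover.}
Abelian subgroups of the fundamental group of a Haken manifold are separable \cite{Ha}. Separate each subgroup $m\,\pi_1T_i$ from representatives of its nontrivial cosets in $\pi_1T_i$. This gives a normal subgroup of finite index in $\pi_1M$ whose intersection with each $\pi_1T_i$ lies in $m\,\pi_1T_i$. Let $M'=J'\cup W'$ be the corresponding cover, and $n$ its degree.

Over $J'$ take the pull-back of the bundle of $\rho_u$ with its section $\sigma$. Over $W'$ take the flat bundle with holonomy $z\mapsto e^{\chi(\gamma)}z$. By (\ref{match}), on every component of $\partial J'$ the two flat bundles are isomorphic, by an isomorphism matching the axes. Gluing gives a flat bundle over $M'$. Let $\rho'$ be its holonomy.

Over $W'$ the axes form a subbundle with fibre $\R$, so $\sigma$ extends over $W'$ inside this subbundle. The extension pulls the volume form back to zero. Hence $\vol(M',\rho')$ is $n$ times the volume of $\sigma$ on $J$.
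\end{proof}

Let $\beta:H_3(SL(\C);\Z)\to\R$ be the Borel class, where $SL(\C)=\bigcup_nSL_n(\C)$ is discrete. It is a multiple of the imaginary part of the Cheeger-Simons class $\hat c_2$. The number $\beta(\rho_*[M])$ is additive under direct sums of representations $\rho$, and constant on connected components of the representation variety \cite{CS}. The pull-back of $\beta$ by $\mathrm{Ad}:PSL_2(\C)\to SL_3(\C)$ is a nonzero multiple of the volume class \cite{BBI}. We normalize $\beta$ so that this multiple is $1$.

Let $\G_d=PGL_2\wr A_d$, regarded as an affine group scheme over $\Z[\frac12]$. The adjoint representations and the block permutation matrices give a homomorphism $\iota:\G_d\to SL_{3d}$. For $\rho:\pi_1M\to\G_d(\C)$ we put $\beta(M,\rho)=\beta((\iota\rho)_*[M])$, and we define
$$\V_d(M)=\Bigl\{\frac{\beta(M,\rho)}{d\,v_3}\ \Big|\ \rho\in\Hom(\pi_1M,\G_d(\C))\Bigr\}.$$
This is a finite subset of $\R$.

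\begin{prop}\label{interval}
For every closed $3$-manifold $M$, the sets $\V_d(M)$ lie in $[-\|M\|,\|M\|]$, and they converge to this interval as $d\to\infty$.
\end{prop}

\begin{proof}
Given $\rho$, take a cover $M'$ of finite degree $n$ on which its permutation part is trivial. There $\rho$ is a tuple $(\rho_1,\dots,\rho_d)$, and additivity gives
\begin{equation}\label{add}
n\,\beta(M,\rho)=\sum_{i=1}^d\vol(M',\rho_i).
\end{equation}
By (\ref{gromov}) we get $|\beta(M,\rho)|\le d\,v_3\|M\|$.

The fundamental group of a connected sum is a free product, so $\V_d(M_1\#M_2)=\V_d(M_1)+\V_d(M_2)$. Hence it suffices to prove the convergence for prime $M$.

Take $M'$, $n$ and $\rho'$ from Lemma \ref{cover}. Induction gives a homomorphism from $\pi_1M$ to $PSL_2(\C)\wr S_n$. On $\pi_1M'$ its coordinates are the transforms of $\rho'$ by the deck group, and they all have the same volume. Two copies of it form a homomorphism $\rho:\pi_1M\to\G_{2n}(\C)$. By (\ref{add}),
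$$y:=\frac{\beta(M,\rho)}{2n\,v_3}=\frac{\vol(M',\rho')}{n\,v_3}>\|M\|-\frac{2\varepsilon}{v_3}.$$
For an integer $0\le t\le d/2n$, take $t$ copies of $\rho$ or of $\bar\rho$, and the trivial representation on the remaining coordinates. This shows that $\pm2nty/d\in\V_d(M)$. Letting $d\to\infty$ and then $\varepsilon\to0$ proves the assertion.
\end{proof}

\section{Correspondence between Volumes and Cocycles of Finite Groups}

The following theorem replaces the volume by a cocycle of a finite group. It controls all homomorphisms to the finite group, including those on components of positive dimension of the representation variety.

\begin{thm}\label{finite}
Fix $d$ and closed $3$-manifolds $M_1,\dots,M_j$. There is a constant $C$ such that for every $k\ge1$ there are finite sets $E_1,\dots,E_j\subset\Z$ with the following properties.
\begin{enumerate}
\item[(i)] The Hausdorff distance between $E_i$ and $k\V_d(M_i)$ is at most $C$. If $\|M_i\|=0$, then $E_i=\{0\}$.
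\item[(ii)] For every sufficiently large prime $\ell$ there are infinitely many primes $p$ for which $G=PSL_2(\F_p)\wr A_d$ admits a homomorphism $w:H_3(G;\Z)\to\Z/\ell\Z$ with
$$\{w(\rho_*[M_i])\mid\rho\in\Hom(\pi_1M_i,G)\}=E_i\bmod\ell\qquad(i=1,\dots,j).$$
\end{enumerate}
\end{thm}

The proof uses \'etale Chern classes \cite{Gro,Sou}. For a commutative ring $A$ in which $\ell$ is invertible, the second Chern class of the standard representation gives, by slant product, a homomorphism
$$c_A:H_3(SL_n(A);\Z)\longrightarrow H^1_{\text{\'et}}(\mathrm{Spec}\,A,\mu_\ell^{\otimes2}).$$
It is natural in $A$ and compatible with increasing $n$. It also agrees with the topological Chern class, in the following sense. Let $Y=\mathrm{Spec}\,A$ be of finite type over $\C$, and let $\rho:\pi_1M\to SL_n(A)$. Then $\rho$ defines a vector bundle $\mathcal E$ on $M\times Y(\C)$, and the comparison isomorphism takes $c_A(\rho_*[M])$ to $\pm c_2(\mathcal E)/[M]\in H^1(Y(\C);\Z/\ell\Z)$.

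For a field $F$, the Hurewicz map $K_3(F)\to H_3(SL(F);\Z)$ is onto, because $BSL(F)^+$ is simply connected. We use the letters $c_F$ and $\beta$ also for the composites with this map. The next theorem collects results of Quillen, Borel, Soul\'e, Levine and Merkurjev-Suslin.

\begin{thm}[\cite{Bo,Sou,Le,MS}; see also {\cite[\S1.2]{CGZ}}]\label{ktheory}
Let $F$ be a number field.
\begin{enumerate}
\item[(a)] The group $K_3(F)$ is finitely generated. An element $\xi$ is torsion if $\beta(\sigma\xi)=0$ for all embeddings $\sigma:F\to\C$.
\item[(b)] For all sufficiently large primes $\ell$, the map $c_F:K_3(F)/\ell\to H^1(F,\mu_\ell^{\otimes2})$ is injective.
\end{enumerate}
\end{thm}

We also need the rigidity of $c_A$ in families.

\begin{lem}\label{rigid}
Let $F\subset\C$ be a number field, and let $Y=\mathrm{Spec}\,A$ be a connected scheme of finite type over $F$ with a rational point $y$. Let $M$ be a closed $3$-manifold and $\rho:\pi_1M\to SL_n(A)$ a homomorphism, with specialization $\rho_y$ at $y$. Then $c_A(\rho_*[M])$ is the pull-back of $c_F((\rho_y)_*[M])$ to $Y$.
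\end{lem}

\begin{proof}
Since $Y$ has a rational point, it is geometrically connected. The Hochschild-Serre sequence and the comparison theorem give an exact sequence
$$0\to H^1(F,\mu_\ell^{\otimes2})\to H^1_{\text{\'et}}(Y,\mu_\ell^{\otimes2})\to H^1(Y(\C);\Z/\ell\Z).$$
We show that $c_A(\rho_*[M])$ vanishes in the last group. Every loop in $Y(\C)$ is homotopic to a semialgebraic loop, which becomes smooth after reparametrization. The value of our class on such a loop is, up to sign, the second Chern number of the induced bundle on $M\times S^1$, reduced modulo $\ell$.

This bundle has a connection which is flat on each slice $M\times\{t\}$. Its curvature has the form $\Omega=dt\wedge\alpha$, so every quadratic expression in $\Omega$ vanishes. Hence the Chern number is $0$. Our class therefore comes from $H^1(F,\mu_\ell^{\otimes2})$, and restriction to $y$ identifies it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
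Let $\mathcal R_i=\Hom(\pi_1M_i,\G_d)$, an affine scheme of finite type over $\Z[\frac12]$. On each of the finitely many connected components $Y$ of $\mathcal R_i(\C)$, for $i\le j$, choose an algebraic point $\rho_Y$. Choose a number field $F\subset\C$ such that all $\rho_Y$ take values in the image of $SL_2(F)\wr A_d$. Lift $(\iota\rho_Y)_*[M_i]$ to an element $\xi_Y\in K_3(F)$. Then
$$\V_d(M_i)=\{\beta(\xi_Y)/(d\,v_3)\mid Y\subset\mathcal R_i(\C)\}.$$

Fix a basis of $K_3(F)$ modulo torsion. Let $C$ be the maximum, over all $Y$, of the sum of the absolute values of the coordinates of $\xi_Y$. Given $k$, define a homomorphism $\varphi:K_3(F)\to\Z$ by sending each basis element $\xi$ to an integer nearest to $k\beta(\xi)/(d\,v_3)$. Then
$$\Bigl|\varphi(\xi_Y)-\frac{k\,\beta(\xi_Y)}{d\,v_3}\Bigr|\le C .$$
We set $E_i=\{\varphi(\xi_Y)\mid Y\subset\mathcal R_i(\C)\}$.

Suppose that $\|M_i\|=0$. Proposition \ref{interval}, applied to the Galois conjugates of $\rho_Y$, gives $\beta(\sigma\xi_Y)=0$ for all $\sigma$. So $\xi_Y$ is torsion and $\varphi(\xi_Y)=0$. This proves (i).

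Let $\ell$ be a prime as in Theorem \ref{ktheory}(b), and put $F'=F(\zeta_\ell)$. Over $\Z[\zeta_\ell,\frac1\ell]$ we identify $\mu_\ell^{\otimes2}$ with $\Z/\ell\Z$ by means of $\zeta_\ell\otimes\zeta_\ell$. Since $[F':F]$ is prime to $\ell$, the map $c_F$ followed by restriction is an injection
$$\kappa:K_3(F)/\ell\longrightarrow\Hom_{\rm cont}(\Gal(\overline\Q/F'),\Z/\ell\Z).$$
By duality of finite-dimensional $\F_\ell$-vector spaces, the continuous homomorphism
$$\Gal(\overline\Q/F')\longrightarrow\Hom(K_3(F),\Z/\ell\Z),\qquad g\longmapsto\bigl(\xi\mapsto\kappa(\xi)(g)\bigr)$$
is onto. The Chebotarev theorem now gives infinitely many primes $\mathfrak p$ of $F'$, with residue field a prime field $\F_p$, such that
\begin{equation}\label{frob}
\kappa(\xi)(\mathrm{Frob}_{\mathfrak p})=\varphi(\xi)\bmod\ell\qquad\text{for all }\xi\in K_3(F).
\end{equation}

Each connected component of $\mathcal R_i\otimes F'$ contains some rational point $\rho_Y$. So it is geometrically connected, and its set of complex points is $Y$. Apply Lemma \ref{rigid} over $F'$ to the universal representation composed with $\iota$. The resulting class on this component is the pull-back of $\kappa(\xi_Y)$.

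\'Etale cohomology commutes with filtered colimits of rings. Hence, over the ring $\mathcal O=\mathcal O_{F'}[1/N]$ for a suitable multiple $N$ of $2\ell$, the following statements hold.
\begin{enumerate}
\item[(1)] The scheme $\mathcal R_i\otimes\mathcal O$ is a disjoint union of open and closed subschemes $\mathcal Y$, one for each $Y$.
\item[(2)] Each $\kappa(\xi_Y)$ extends to $\mathrm{Spec}\,\mathcal O$, and its pull-back to $\mathcal Y$ is the class of the universal representation.
\item[(3)] Each $\rho_Y$ is an $\mathcal O$-point of $\mathcal Y$ with values in the image of $SL_2(\mathcal O)\wr A_d$.
\end{enumerate}

Take $\mathfrak p\nmid N$ satisfying (\ref{frob}), and regard $G$ as a subgroup of $\G_d(\mathcal O/\mathfrak p)$. Define $w$ as the composite
$$H_3(G;\Z)\xrightarrow{\ \iota_*\ }H_3(SL_{3d}(\F_p);\Z)\xrightarrow{\ c_{\F_p}\ }H^1(\F_p,\Z/\ell\Z)\cong\Z/\ell\Z,$$
where the last map is evaluation at the Frobenius element.

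By (1), a homomorphism $\rho:\pi_1M_i\to G$ is an $\mathcal O/\mathfrak p$-point of exactly one $\mathcal Y$. By (2), naturality and (\ref{frob}),
$$w(\rho_*[M_i])=\kappa(\xi_Y)(\mathrm{Frob}_{\mathfrak p})=\varphi(\xi_Y)\bmod\ell .$$
By (3), the reduction of $\rho_Y$ takes values in $G$, so every $Y$ occurs. This proves (ii).
\end{proof}

\section{Calculation of the Degrees of the Invariants}

\begin{proof}[Proof of Theorem \ref{main}]
Enumerate the closed oriented $3$-manifolds as $M_1,M_2,\dots$. Let $C_j$ be the constant of Theorem \ref{finite} for $d=12j+7$ and $M_1,\dots,M_j$. Let $j(k)$ be the largest $j\le k$ with $C_j\le\sqrt k$, or $1$ if there is none. Then $j(k)\to\infty$, and $C_{j(k)}\le\sqrt k$ for large $k$. Put $d_k=12j(k)+7$.

Apply Theorem \ref{finite} to $d_k$, the manifolds $M_1,\dots,M_{j(k)}$ and the integer $k$. Choose primes $\ell_k>\max(k^2,3)$ and $p_k\ge5$ as in (ii). We obtain the group
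$$G_k=PSL_2(\F_{p_k})\wr A_{d_k}$$
and a homomorphism $w_k$. Lemmas \ref{generation} and \ref{subfactor} give a subfactor $N_k\subset P_k$ of the required kind, whose invariant $Z_k$ is given by (\ref{dw}).

Fix $M=M_i$, and let $k$ be so large that $j(k)\ge i$ and $C_{j(k)}\le\sqrt k$. Let $E_k(M)$ be the set $E_i$ used at the $k$-th stage. The distance between $\frac1kE_k(M)$ and $\V_{d_k}(M)$ is at most $k^{-1/2}$. By Proposition \ref{interval}, the sets $\frac1kE_k(M)$ converge to $[-\|M\|,\|M\|]$.

In particular $m_k=\max\{|e|\mid e\in E_k(M)\}$ satisfies $m_k/k\to\|M\|$. Since $\ell_k>k^2$, we have $2m_k+1<\ell_k$ for large $k$. Then (\ref{dw}) and Theorem \ref{finite}(ii) give
\begin{equation}\label{poly}
Z_k(M)=\sum_{e\in E_k(M)}c_e\,\zeta_{\ell_k}^{\,e},\qquad
c_e=\frac{\#\{\rho\mid w_k(\rho_*[M])=e\bmod\ell_k\}}{|G_k|}>0 .
\end{equation}
The powers $\zeta_{\ell_k}^{\,e}$ with $|e|\le m_k$ are linearly independent, so $\deg_{\ell_k}Z_k(M)=m_k$.
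\end{proof}

The theorem extends to manifolds with boundary by doubling. For a framed link $L\subset S^3$ with $r$ components, let $J_k(L;i_1,\dots,i_r)$ be the link invariants of \cite{KSW,SW} for the TQFT $Z_k$. They are the coordinates of the vector of the link exterior in the Verlinde basis.

\begin{cor}\label{corvol}
For the subfactors of Theorem \ref{main} the following formulas hold.
\begin{enumerate}
\item[(i)] If $M$ is closed and hyperbolic, then $\displaystyle\lim_{k\to\infty}\frac{v_3}{k}\deg_{\ell_k}Z_k(M)=\Vol(M)$.
\item[(ii)] If a compact oriented $X$ with nonempty boundary carries a hyperbolic structure of finite volume, with cusps or geodesic boundary, then
$$\lim_{k\to\infty}\frac{v_3}{2k}\deg_{\ell_k}\langle Z_k(X),Z_k(X)\rangle=\Vol(X).$$
\item[(iii)] For every framed link $L\subset S^3$,
$$\lim_{k\to\infty}\frac1{2k}\deg_{\ell_k}\sum_{i_1,\dots,i_r}|J_k(L;i_1,\dots,i_r)|^2=\|S^3\setminus L\|.$$
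\end{enumerate}
\end{cor}

\begin{proof}
Part (i) follows from $\Vol(M)=v_3\|M\|$. In (ii) the inner product is $Z_k(DX)$, and $v_3\|DX\|=2\Vol(X)$. In (iii) let $X$ be the exterior of $L$. The Verlinde basis is orthonormal, so the sum is $Z_k(DX)$. The hyperbolic pieces of $DX$ are those of $X$ together with their mirror images.
\end{proof}

\begin{cor}\label{corsphere}
Let $M$ be a closed $3$-manifold, and let $k$ be sufficiently large. For the sequence constructed above, the following hold.
\begin{enumerate}
\item[(i)] The number $Z_k(M)$ is rational if and only if $M$ has no hyperbolic piece.
\item[(ii)] We have $Z_k(M)=Z_k(S^3)$ if and only if $M$ is homeomorphic to $S^3$.
\end{enumerate}
\end{cor}

\begin{proof}
If $\|M\|=0$, then $E_k(M)=\{0\}$ by Theorem \ref{finite}(i). If $\|M\|>0$, the degree of $Z_k(M)$ is positive. This proves (i).

The coefficients in (\ref{poly}) are determined by $Z_k(M)$, and their sum is $|\Hom(\pi_1M,G_k)|/|G_k|$. For $S^3$ this sum is $1/|G_k|$. If $M$ is not $S^3$, then by geometrization $\pi_1M$ is nontrivial and residually finite. It has a nontrivial finite quotient, which embeds in $A_{d_k}\subset G_k$ for large $k$. So the sum is larger than $1/|G_k|$.
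\end{proof}

For example, the degree is eventually $0$ for all lens spaces and Brieskorn manifolds. For the homology sphere obtained by splicing a trefoil and a figure-eight knot it is $2k+o(k)$, and for the splice of two figure-eight knots it is $4k+o(k)$.

Our proof uses the group structure of the subfactors, and it says nothing about the generalized $E_6$-subfactors studied in \cite{SW}. Fusion categories with their fusion rules are now known to exist for all cyclic groups \cite{RW}, so the following problem suggests itself.

\begin{prob}
Decide whether the state sum invariants of the generalized $E_6$ categories with group $\Z/n\Z$, for $n=1,2,\dots$, determine the simplicial volume of every closed oriented $3$-manifold.
\end{prob}

\begin{thebibliography}{99}\footnotesize
\bibitem{BH} D. Bisch and U. Haagerup, Composition of subfactors: new examples of infinite depth subfactors, Ann. Sci. \'Ecole Norm. Sup. 29 (1996).
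\bibitem{Bo} A. Borel, Cohomologie de $SL_n$ et valeurs de fonctions z\^eta aux points entiers, Ann. Scuola Norm. Sup. Pisa 4 (1977).
\bibitem{BBI} M. Bucher, M. Burger and A. Iozzi, The bounded Borel class and 3-manifold groups, Duke Math. J. 167 (2018).
\bibitem{CGZ} F. Calegari, S. Garoufalidis and D. Zagier, Bloch groups, algebraic $K$-theory, units, and Nahm's conjecture, arXiv:1712.04887.
\bibitem{CS} J. Cheeger and J. Simons, Differential characters and geometric invariants, Lecture Notes in Math. 1167, Springer, 1985.
\bibitem{CY} Q. Chen and T. Yang, Volume conjectures for the Reshetikhin-Turaev and the Turaev-Viro invariants, Quantum Topol. 9 (2018).
\bibitem{DLSW} P. Derbez, Y. Liu, H. Sun and S. Wang, Positive simplicial volume implies virtually positive Seifert volume for 3-manifolds, arXiv:1603.03558.
\bibitem{DLW} P. Derbez, Y. Liu and S. Wang, Chern-Simons theory, surface separability, and volumes of 3-manifolds, arXiv:1401.0073.
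\bibitem{DeW} P. Derbez and S. Wang, Chern Simons theory and the volume of 3-manifolds, arXiv:1111.6153.
\bibitem{DK} R. Detcherry and E. Kalfagianni, Gromov norm and Turaev-Viro invariants of 3-manifolds, Ann. Sci. \'Ecole Norm. Sup. 53 (2020).
\bibitem{DiW} R. Dijkgraaf and E. Witten, Topological gauge theories and group cohomology, Comm. Math. Phys. 129 (1990).
\bibitem{EK} D. E. Evans and Y. Kawahigashi, Quantum Symmetries on Operator Algebras, Oxford Univ. Press, 1998.
\bibitem{Fa} H. Fang, Gaussian knot states, cusp shapes and the Turaev-Viro volume conjecture for twist knots, arXiv:2612.23789.
\bibitem{Gr} M. Gromov, Volume and bounded cohomology, Publ. Math. IH\'ES 56 (1982).
\bibitem{Gro} A. Grothendieck, Classes de Chern et repr\'esentations lin\'eaires des groupes discrets, in Dix expos\'es sur la cohomologie des sch\'emas, North-Holland, 1968.
\bibitem{Ha} E. Hamilton, Abelian subgroup separability of Haken 3-manifolds and closed hyperbolic $n$-orbifolds, Proc. London Math. Soc. 83 (2001).
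\bibitem{Jo} V. F. R. Jones, Actions of finite groups on the hyperfinite type II$_1$ factor, Mem. Amer. Math. Soc. 237 (1980).
\bibitem{Ka} H. Karuo, The reduced Dijkgraaf-Witten invariant of twist knots in the Bloch group of a finite field, J. Knot Theory Ramifications 30 (2021).
\bibitem{KSW} Y. Kawahigashi, N. Sato and M. Wakui, $(2+1)$-dimensional topological quantum field theory from subfactors and Dehn surgery formula for 3-manifold invariants, Adv. Math. 195 (2005).
\bibitem{Le} M. Levine, The indecomposable $K_3$ of fields, Ann. Sci. \'Ecole Norm. Sup. 22 (1989).
\bibitem{Li} Y. Liu, Finite quotients, arithmetic invariants, and hyperbolic volume, arXiv:2105.01022.
\bibitem{MS} A. S. Merkurjev and A. A. Suslin, The group $K_3$ for a field, Math. USSR-Izv. 36 (1991).
\bibitem{Mi} G. A. Miller, On the groups generated by two operators, Bull. Amer. Math. Soc. 7 (1901).
\bibitem{NZ} W. D. Neumann and D. Zagier, Volumes of hyperbolic three-manifolds, Topology 24 (1985).
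\bibitem{Oc} A. Ocneanu, Chirality for operator algebras, in Subfactors, World Scientific, 1994.
\bibitem{Oh} T. Ohtsuki (ed.), Problems on invariants of knots and 3-manifolds, arXiv:math/0406190.
\bibitem{RW} D. Radchenko and C. Wheeler, Real quadratic fields and finite quantum dilogarithms I, arXiv:2609.21892.
\bibitem{SW} N. Sato and M. Wakui, Computations of Turaev-Viro-Ocneanu invariants of 3-manifolds from subfactors, arXiv:math/0208242.
\bibitem{Sh} C. Shen, The Chen-Yang volume conjecture for long integral fillings of fundamental shadow links, arXiv:2609.11839.
\bibitem{So} T. Soma, The Gromov invariant of links, Invent. Math. 64 (1981).
\bibitem{Sou} C. Soul\'e, $K$-th\'eorie des anneaux d'entiers de corps de nombres et cohomologie \'etale, Invent. Math. 55 (1979).
\bibitem{Th} W. P. Thurston, The Geometry and Topology of Three-Manifolds, Princeton lecture notes, 1979.
\bibitem{TV} V. G. Turaev and O. Y. Viro, State sum invariants of 3-manifolds and quantum $6j$-symbols, Topology 31 (1992).
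\end{thebibliography}

\end{document}
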